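\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ok}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
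\newcommand{\vv}{\mathfrak v}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Er}{\mathcal E}
\newcommand{\Bad}{\mathcal B}
\newcommand{\Lm}{\mathcal L}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\,\mathrm d\beta}

\begin{document}

\title[A linear Tartakowsky theorem]{A linear Tartakowsky theorem over totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a positive definite integer-valued lattice of rank $m\ge5$ over a totally real field of degree $l$ and discriminant $d$, and let $D$ be the norm of its volume. We prove that $M$ represents every locally represented totally positive integer of norm greater than $C^ld^{2+4/(m-3)+\delta}D$, where $C$ is effective and depends only on $m$ and $\delta>0$. The linear dependence on $D$ is optimal over every field and in every rank. For $m\ge6$ and $D\ge d^5$ the bound improves to $C^ld^2D$, which has the right order of magnitude in $d$ and $D$ simultaneously.
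\end{abstract}

\maketitle

\section{Introduction}

A positive definite quadratic form may represent an integer over every completion of $\Z$ and still fail to represent it over $\Z$. Tartakowsky \cite{T} showed that a form in $m\ge5$ variables has only finitely many such exceptions. Their size is naturally measured against the determinant $D$. Watson \cite{W1} proved that they are $O(D)$ for $m\ge10$, which is best possible, and $O(D^{5/(m-4)+1/m})$ for $5\le m\le9$. Further bounds over $\Z$ are due to Hsia--Icaza \cite{HI}, Browning--Dietmann \cite{BD}, and Waibel \cite{Wa}.

Over a totally real field $F$ of degree $l$ and discriminant $d$, the norms of the exceptions are bounded by a theorem of Hsia--Kitaoka--Kneser \cite{HKK}. Hsia--Icaza made this explicit when $2$ is unramified, and Kala--Man--Visser--Yatsyna \cite[Theorem 1.1]{KMVY} recently obtained the bound
\begin{equation}\label{eq:old}
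\exp\bigl((2lmd)^{l^2m^2+4lm^2}D^{\rho_m}(\log4D)^{2lm+m-1}\bigr)
\end{equation}
for all $F$. Here $D$ is the norm of the volume, $\rho_5=10$, and $\rho_m=m(m-2)/(m-3)$ for $m\ge6$. For primitive representations, the effective equidistribution theorem of Einsiedler--Lindenstrauss--Mohammadi--Wieser \cite[Theorem 2.1]{ELMW} gives a bound polynomial in $D$, with an unspecified exponent depending on $l$ and $m$ and a constant depending on $F$.

In this paper we replace \eqref{eq:old} by a bound that is linear in $D$, has an exponent close to $2$ in $d$, and is simply exponential in $l$ (\S\ref{ss:upper}). We also construct exceptions that show how little room is left (\S\ref{ss:lower}).

\subsection{A linear Tartakowsky theorem}\label{ss:upper}
Let $\Ok$ be the ring of integers of $F$. All $\Ok$-lattices are positive definite quadratic lattices, not necessarily free, with bilinear form $B$ and quadratic form $Q(x)=B(x,x)$. We write $\vv M$ for the volume ideal of $M$, and $\Nm$ for norms of elements and of ideals. An \emph{exception} of $M$ is a totally positive $A\in\Ok$ that is represented by $M_\pp$ for every prime $\pp$, but not by $M$.

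\begin{theorem}\label{thm:main}
For $m\ge5$ and $\delta>0$ there is an effectively computable $C=C(m,\delta)$ with the following property. Let $F$ be any totally real number field, let $M$ be an $\Ok$-lattice of rank $m$ with $Q(M)\subset\Ok$, put $D:=\Nm(\vv M)$, and let $A$ be an exception of $M$. Then
\begin{equation}\label{eq:main1}
\Nm(A)\le C^l\,d^{\,2+\frac4{m-3}+\delta}\,D .
\end{equation}
If $m\ge6$, then moreover
\begin{equation}\label{eq:main2}
\Nm(A)\le C^l\max\bigl\{d^2D,\ (d^{m-1}D)^{\frac2{m-3}+\delta}\bigr\}.
\end{equation}
\end{theorem}

Unlike \eqref{eq:old}, these bounds contain a constant that we have not evaluated numerically. It is independent of the field and of the lattice. They can be inserted into \cite[Corollary 10.3]{KMVY}, and then the doubly large bounds $\exp((24d)^{476})$ and $\exp((24d)^{486})$ for universality criterion sets in \cite[Theorem 1.3]{KMVY} become $C(\delta)d^{19/3+\delta}$.

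\subsection{Optimality}\label{ss:lower}
Let $T_{F,m}(W)$ be the largest norm of an exception of an integral $\Ok$-lattice of rank $m$ with $D\le W$.

\begin{theorem}\label{thm:lower}
For $m\ge5$ there is $C=C(m)$ such that $T_{F,m}(W)\ge(Cl^2)^{-l}d^2W$ for every totally real field $F$ and every $W\ge(Cl^2)^ld$.
\end{theorem}

So the exponent of $D$ in \eqref{eq:main1} cannot be lowered over any field, and the exponent of $d$ cannot be lowered below $2$. If $D\ge d^5$ and $\delta$ is small, the maximum in \eqref{eq:main2} is $d^2D$. This determines the order of magnitude of $T_{F,m}(W)$, uniformly over the fields of a given degree.

\begin{corollary}\label{cor:order}
For $m\ge6$ there is $C=C(m)$ such that, for every totally real field $F$ and every $W\ge(Cl^2)^ld^5$,
\[
(Cl^2)^{-l}\,d^2W\le T_{F,m}(W)\le C^l\,d^2W .
\]
\end{corollary}

We expect that $T_{F,m}(W)\le C(l,m)\,d^2W$ also holds for small $W$ and for $m=5$, but we do not prove this. For small $W$ it cannot follow from Siegel's asymptotic formula, which in general fails below $d^{2+2/(m-2)}$ (Remark \ref{rem:barrier}).

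\subsection{The proof of Theorem \ref{thm:main}}
We use the circle method with a Kloosterman refinement. Our partition of unity is a variant of the delta method of Duke--Friedlander--Iwaniec \cite{DFI} and Heath-Brown \cite{HB}, which was developed over a fixed number field by Browning--Vishe \cite{BV} and Getz \cite{Ge}. We build it from Gaussian sums, so that neither units nor ideal class representatives have to be chosen. The discriminant then enters through an inequality of Clifford type (\S\ref{sec:gauss}). After descending to sublattices in the manner of Watson (\S\ref{sec:local}), we obtain the theorem up to a factor $\Nm(A)^\eps$ (\S\ref{sec:circle}).

Two further arguments remove this factor. If $M$ has a sublattice of corank one and small volume, we solve the equation in a suitable coset of it (\S\ref{sec:thin}). Otherwise only rank five is critical. There the exponential sums are Sali\'e sums, which vanish for about half of their arguments, and we gain a power of a logarithm by an idea of Hooley \cite{Ho} (\S\ref{sec:five}). Theorems \ref{thm:main} and \ref{thm:lower} are proved in \S\ref{sec:main} and \S\ref{sec:lower}.

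\section{Preliminaries}

\subsection{Number fields}
We embed $F$ into $\R^l$ by its real embeddings $\tau_1,\dots,\tau_l$. Operations on $\R^l$ and $\mathbb C^l$ are coordinatewise, $\Tr$ and $\Nm$ are the sum and the product of the coordinates, and $\psi(x):=e^{2\pi i\Tr x}$. The different of $F$ is $\dd$, and $\omega(\qq)$ is the number of primes dividing an ideal $\qq$.

\begin{convention}
We write $U\ll V$ or $U=O(V)$ if $|U|\le C^lV$, where $C$ is effective and depends only on $m$ and on fixed parameters such as $\delta$, $\eps$, and $R$. Here $\eps>0$ is arbitrarily small and $R$ is arbitrarily large. We write $U\asymp V$ if $U\ll V\ll U$. A number is \emph{large} if it exceeds $C^l$ for a sufficiently large $C$ of this kind.
\end{convention}

At most $l$ primes lie above each rational prime. Hence $\zeta_F(1+\eps)\ll1$, and both $c^{\omega(\qq)}$ and the number of divisors of $\qq$ are $\ll\Nm\qq^\eps$, for fixed $c>0$. We also have $\exp(-clx^{1/l})\ll(1+x)^{-R}$ for $x>0$.

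\begin{lemma}\label{lem:mertens}
Put $\Lm(y):=\exp\sum_{\Nm\pp\le y}\Nm\pp^{-1}$. For $3\le z\le y$ we have
\[
d^{-1}\log y\ll\Lm(y)\ll d^\eps\log y,\qquad \Lm(y)/\Lm(z)\ll d^{1/\log z}\log y/\log z .
\]
\end{lemma}

\begin{proof}
Chebyshev's estimates for the rational primes give $\Lm(y)\asymp\zeta_F(1+1/\log y)$. Put $\phi(s):=(s-1)\zeta_F(s)$. By its Hadamard factorization, $s\phi(s)d^{s/2}\pi^{-ls/2}\Gamma(s/2)^l$ increases for $s\ge1$. So $\phi(s)\ll d^{(s'-s)/2}\phi(s')$ for $1\le s\le s'\le2$. We have $\phi(s)\ll1$ for $1+\eps\le s\le2$. Finally $\phi(1)\gg d^{-1/2}$ by the class number formula, since every regulator exceeds $1/5$ \cite{Fr}. These three facts give the claims.
\end{proof}

\begin{lemma}\label{lem:cover}
There is an absolute constant $C_0$ such that a fractional ideal $\aaa$ meets every translate of the box $\prod_j[-r_j,r_j]$, provided that $r_1\cdots r_l\ge C_0^ld\,\Nm\aaa$.
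\end{lemma}

\begin{proof}
The Fourier transform of $\max\{0,1-|x|\}$ equals $1$ at $0$ and lies between $0$ and $2(1+x^2)^{-1}$. By Poisson summation it suffices to show that $\sum_x\prod_j2(1+x_j^2)^{-1}<1$, where $x=(r_j\tau_j\xi)_j$ and $0\ne\xi\in(\aaa\dd)^{-1}$. These points and their nonzero differences satisfy $|\Nm x|\ge C_0^l\ge1$, so the open unit cubes centered at them are disjoint. Comparison with an integral gives $\sum_x\prod_j(1+x_j^2)^{-3/4}\ll1$. Hence the first sum is $\ll C_0^{-l/2}$.
\end{proof}

\subsection{Lattices and triples}\label{ss:triples}
For quadratic lattices we follow \cite{OM}. The dual of $L$ is $L^\#$, and $L^*:=\dd^{-1}L^\#$ is its dual for $\Tr B$. If $L_1$ is a primitive sublattice of $L$, we identify $L/L_1$ with the projection of $L$ to $L_1^\perp$. Then $\vv L=\vv L_1\,\vv(L/L_1)$.

\begin{definition}
A \emph{triple} $(M,\nn,x_0)$ consists of a lattice $M$ of rank $m\ge4$, a fractional ideal $\nn$, and $x_0\in FM$, such that $Q$ and $f(y):=Q(x_0+y)-1$ both map $M$ into $\nn$. If $x_0=0$, we speak of a \emph{pair} $(M,\nn)$.
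\end{definition}

We look for zeros of $f$ in $M$. Put
\[
X:=\Nm\nn^{-1},\qquad Y:=X^{1/2},\qquad \nn^*:=(\dd\nn)^{-1},
\]
and for a lattice $P\subset FM$ of rank $r$ put $P^\vee:=\frac12\nn P^\#$ and $v(P):=(2^lX)^r\Nm(\vv P)$. Then $v(P^\vee)=1/v(P)$. If $P\subset M$, then $P\subset P^\vee$, and $v(P)=(P^\vee:P)$ is a positive integer. Let
\[
\Delta:=v(M),\qquad \Delta_1:=\min\{v(M_1)\mid M_1\subset M\text{ of rank }m-1\}.
\]
In Theorem \ref{thm:main} we will divide the form by $A$ and take $\nn=A^{-1}\Ok$. This gives a pair with $X=\Nm(A)$ and $\Delta=2^{ml}D$.

If $P$ is primitive in $M^\vee$, then $M$ projects onto $P^\vee$. Therefore
\begin{equation}\label{eq:perp}
v(M\cap P^\perp)=\Delta\,v(P).
\end{equation}
In particular, $v(P)\ge\Delta_1/\Delta$ for every $P\subset M^\vee$ of rank one.

In \S\S\ref{sec:gauss}--\ref{sec:five} we fix a triple such that
\begin{equation}\label{eq:standing}
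X\text{ is large},\qquad X\ge d^2\Delta .
\end{equation}
We also fix a set $\Bad$ of \emph{bad} primes with $\prod_{\pp\in\Bad}\Nm\pp\ll X^4$. It must contain the dyadic primes, the primes of norm at most $100$, and those with $M_\pp\ne M_\pp^\vee$ or $\nn_\pp\ne\Ok_\pp$. Such a set exists. Indeed, let $\mathfrak D$ be the index ideal of $M$ in $M^\vee$. As $x_0\in M^\vee$, we have $2\mathfrak DQ(x_0)\subset\nn$. So $2\mathfrak D\nn^{-1}$ is integral, and the product of the norms of the listed primes is $\ll\Delta^2X\le X^3$.

The other primes are \emph{good}. The letter $\bb$ always denotes a product of powers of bad primes. When an ideal $\qq$ is present, $\bb$ is the largest such divisor of $\qq$. We have
\begin{equation}\label{eq:Pi}
\sum_\bb\Nm\bb^{-\eps}\ll X^\eps,\qquad \Pi:=\exp\sum_{\pp\in\Bad}\Nm\pp^{-1}\ll\Lm(\log X)\ll(d\log X)^\eps .
\end{equation}

\section{Gaussian sums}\label{sec:gauss}

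In this section we will count lattice points uniformly in $F$. For a lattice $L$ of rank $r\le m$ and $t\in\R^l_{>0}$ put
\[
\|x\|_t^2:=\Tr(tQ(x)),\qquad \Theta(L,t):=\sum_{x\in L}e^{-\pi\|x\|_t^2},\qquad \Theta^*:=\Theta-1,\qquad \vol_tL:=\Nm(t)^r\Nm(\vv L).
\]
For $y$ in the real span of $L$, Poisson summation reads
\begin{equation}\label{eq:poisson}
\sum_{x\in y+L}e^{-\pi\|x\|_t^2}=(d^r\vol_tL)^{-1/2}\sum_{\xi\in L^*}e^{-\pi\|\xi\|_{1/t}^2}\,\psi(B(y,\xi)).
\end{equation}
The next lemma uses standard arguments, see \cite{Ba,Bo}. The doubling trick in (4) is close to that of \cite{RS}.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item If $L_1$ is primitive in $L$, then $\Theta(L,t)\le\Theta(L_1,t)\Theta(L/L_1,t)$. If $c\ge1$, then $\Theta(L,ct)\le\Theta(L,t)\le c^{rl/2}\Theta(L,ct)$.
\item If $\Nm(tQ(x))\ge\nu$ for all nonzero $x\in L$, then $\Theta^*(L,t)\ll\nu^{-R}$ for every fixed $R\ge r/2$.
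\item $\Theta(L,t)\ll\max_P(\vol_tP)^{-1/2}$, where $P$ runs over the sublattices of $L$ of all ranks, and $\vol_t0:=1$.
\item $\Theta(L,c^st)\ll\Theta(L,t)^{1-s}\Theta(L,ct)^s$ for all $c>0$ and $0\le s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:poisson}, the sum over a translate of $L_1$ in its real span is at most $\Theta(L_1,t)$. Also by \eqref{eq:poisson}, $c^{rl/2}\Theta(L,ct)$ increases with $c$.

(2) Nonzero vectors satisfy $\|x\|_t^2\ge l\nu^{1/l}$. So (1) gives $\Theta^*(L,t)\le e^{-\pi l\nu^{1/l}/2}\,2^{rl/2}\,\Theta(L,t)$. If $\nu\ge r^l$, the factor in front of $\Theta$ is less than $1/2$. Then $\Theta(L,t)\le2$, and the claim follows. If $\nu<r^l$, apply (1) with $c=r\nu^{-1/l}$ to get $\Theta(L,t)\ll\nu^{-r/2}\ll\nu^{-R}$.

(3) If (2) applies with $\nu=1$, we are done. Otherwise $L$ has a primitive sublattice $L_1$ of rank one with $\vol_tL_1<1$, and $\Theta(L_1,t)\ll(\vol_tL_1)^{-1/2}$ by (2). Now use (1) and induction for $L/L_1$.

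(4) Apply the first part of (1) to the diagonal in $L\perp L$. This gives $\Theta(L,t)^2\le\Theta(L,2t)\Theta(L,t/2)$, so $k\mapsto\log\Theta(L,2^kt)$ is convex on $\Z$. By the second part of (1), this function varies by at most $\frac{rl}2\log2$ between consecutive integers.
\end{proof}

The last estimate of the following lemma is a form of Groenewegen's arithmetic Clifford theorem \cite{Gr}. Lemma \ref{lem:key} extends it to the lattices that we need.

\begin{lemma}\label{lem:rankone}
Let $\cc$ be a fractional ideal with the form $x^2$, and put $W:=\Nm(t)^{-1/2}\Nm\cc^{-1}$. For fixed $R\ge1$,
\[
\Theta^*(\cc,t)\ll W^R,\qquad \Theta(\cc,t)=Wd^{-1/2}\bigl(1+O((d/W)^R)\bigr),\qquad \Theta^*(\cc,t)\ll W^{1/2}(1+W/d)^{1/2}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:theta}(2) gives the first estimate, and with \eqref{eq:poisson} also the second. They imply the third for $W\le1$ and for $W\ge d$. Lemma \ref{lem:theta}(4) covers the range in between.
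\end{proof}

Put $\Psi(Z):=Z$ for $Z\le1$, and $\Psi(Z):=Z^{m/2}(1+Z/d)^{m/2}$ for $Z>1$.

\begin{lemma}\label{lem:key}
Let $M\subset M'\subset M^\vee$ and $E:=(M':M)$. Let $\cc$ be a fractional ideal, and define $Z>0$ by $Z^{-2}=\Nm(t)\Nm\cc^2/(2^lX)$. Then:
\begin{enumerate}
\item $\Theta^*(\cc M',t)\ll E^{1/2}\Psi(Z)$.
\item $\Theta^*(\cc M',t)\ll(Z^2\Delta/\Delta_1)^R$ for fixed $R\ge m/2$.
\item $\Theta^*(\cc M',t)\ll Z(\Delta/\Delta_1)^{1/2}+Z^2E^{1/2}$ if $Z\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset M'$ have rank $r$. Then $\vol_t(\cc P)=Z^{-2r}v(P)$. The lattice $P\cap M$ lies in $P^\vee$ and has index at most $E$ in $P$. So $1/v(P)\le E^2v(P)$, i.e., $v(P)\ge1/E$.

For $Z\le1$, claim (1) now follows from Lemma \ref{lem:theta}(3) if $Z^2E\ge1$, and from Lemma \ref{lem:theta}(2) otherwise. Claims (2) and (3) follow in the same way, using $v(P)\ge\Delta_1/\Delta$ for $r=1$.

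Let $Z\ge d$. We have $(\cc M')^*=2\cc^{-1}\nn^*M'^\vee$, where $M\subset M'^\vee\subset M^\vee$ and $(M'^\vee:M)=\Delta/E$. The parameter attached to $2\cc^{-1}\nn^*$ and $1/t$ is $d/Z\le1$. As $v(M')=\Delta/E^2$, formula \eqref{eq:poisson} and the first case give
\[
\Theta(\cc M',t)\ll d^{-m/2}Z^mE\Delta^{-1/2}(\Delta/E)^{1/2}=E^{1/2}Z^md^{-m/2}.
\]
For $1\le Z\le d$, interpolate between $Z=1$ and $Z=d$ by Lemma \ref{lem:theta}(4).
\end{proof}

\section{Local estimates}\label{sec:local}

In this section we will bound the complete exponential sums from above and the singular series from below.

\subsection{Exponential sums}
The \emph{denominator} of $\gamma\in F$ is $\qq_\gamma:=\{a\in\Ok\mid a\gamma\in\nn^*\}$. For an integral ideal $\qq$ and $\xi\in\qq^{-1}M^*$ put
\[
S_\qq(\xi):=\Nm\qq^{-m}\sum_{\substack{\gamma\in F/\nn^*\\ \qq_\gamma=\qq}}\ \sum_{y\in M/\qq M}\psi\bigl(\gamma f(y)+B(y,\xi)\bigr).
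\]
By the Chinese remainder theorem, $S_\qq(\xi)$ is the product of the sums $S_{\pp^k}$ with $\pp^k\,\|\,\qq$, each evaluated at the $\pp$-primary component of $\xi+M^*$. Put
\[
M(\qq):=M+\qq M^\vee,\qquad K(\qq):=2^{\omega(\qq)}\Nm\qq^{1/2}\Nm\bb^{1/2}.
\]

Let $\pp$ be odd, $q:=\Nm\pp$, let $\chi$ be the quadratic character modulo $\pp$, and let $\psi_0$ be a primitive additive character modulo $\pp^k$. For all $j\in\Z$ and $n\in\Ok$ we have
\begin{equation}\label{eq:weil}
\Bigl|\sum_{a\in(\Ok/\pp^k)^\times}\chi(a)^j\psi_0(a+n/a)\Bigr|\le2q^{k/2}.
\end{equation}
For $k=1$ this is the bound of Weil \cite{We} and Sali\'e. For $k\ge2$ it follows by stationary phase as in \cite[\S12.3]{IK}. Only the at most two unit classes modulo $\pp^{\lfloor k/2\rfloor}$ with $a^2\equiv n$ contribute, and each contribution has modulus $q^{k/2}$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item $|S_{\pp^k}(\xi)|\le\Nm\pp^{k-mk/2}(M^\vee:M(\pp^k))^{1/2}$ for every $\pp$.
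\item $|S_{\pp^k}(\xi)|\le2\Nm\pp^{k/2-mk/2}$ for good $\pp$.
\item $|S_\qq(\xi)|\le K(\qq)\Nm\qq^{-m/2}(M^\vee:M(\qq))^{1/2}$.
\item If $x_0=0$ and $S_\qq(\xi)\ne0$, then $\xi\in\qq^{-1}\nn^*M(\qq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_0:=M\cap\qq M^\vee$. For each $\gamma$, this is the radical of the pairing $\psi(2\gamma B(y,y'))$ on $M$. Squaring and differencing shows that the average over $y$ has modulus at most $(M:M_0)^{-1/2}$. As $(M:M_0)=\Nm\qq^m/(M^\vee:M(\qq))$, we get (1).

At a good prime, $M_\pp$ is unimodular and contains $x_0$. Write $\psi(B(y,\xi))=\psi_0(2B(y,\xi'))$ with $\xi'\in M_\pp$. Diagonalizing and completing the square gives
\begin{equation}\label{eq:salie}
|S_{\pp^k}(\xi)|=q^{-mk/2}\Bigl|\sum_a\chi(a)^{mk}\psi_0\bigl(a+Q(\xi')/a\bigr)\Bigr|.
\end{equation}
So (2) follows from \eqref{eq:weil}, and (3) follows from (1) and (2).

For (4), let $y'\in M_0$. Replacing $y$ by $y+2y'$ does not change $f(y)$ modulo $\qq\nn$, so $\psi(2B(y',\xi))=1$. Hence $\xi\in\nn^*M_0^\vee=\qq^{-1}\nn^*M(\qq)$.
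\end{proof}

\subsection{The singular series}
By Lemma \ref{lem:S}, the series $\Sg:=\sum_\qq S_\qq(0)$ converges absolutely. It is the product of the densities
\[
\sigma_\pp=\lim_{k\to\infty}\Nm\pp^k\operatorname{meas}\{y\in M_\pp\mid f(y)\in\pp^k\nn_\pp\},
\]
where $M_\pp$ has measure $1$.

\begin{lemma}\label{lem:density}
Assume that for each $\pp\in\Bad$ the polynomial $f$ has a zero $y\in M_\pp$ with $2B(x_0+y,M_\pp)\supset\pp^{b_\pp}\nn_\pp$. Then $\Sg\gg\Pi^{-3}\prod_{\pp\in\Bad}\Nm\pp^{-mb_\pp}$.
\end{lemma}

\begin{proof}
The product over the good primes is $\gg1$ by Lemma \ref{lem:S}(2). It remains to show that $\sigma_\pp\ge q^{-mb}(1-1/q)^3$ if $2B(x_0+y,M_\pp)=\pp^b\nn_\pp$, where $q:=\Nm\pp$. Restrict $f$ to $y+\pp^bM_\pp$ and divide it by a generator of $\pp^{2b}\nn_\pp$. By Hensel's lemma it then suffices to prove the following: a polynomial of degree at most $2$ on $\mathbb F_q^m$ with a nonsingular zero has at least $(1-1/q)^3q^{m-1}$ of them.

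Homogenize the polynomial to a quadratic form $\tilde f$ in $m+1$ variables. The given zero $e$ belongs to a hyperbolic pair $e,e'$, whose orthogonal complement $U$ has dimension $m-1$. The vectors $e-\tilde f(u)e'+u$ with $u\in U$ give distinct nonsingular projective zeros. Their homogenizing coordinate is a polynomial in $u$ of degree at most $2$ that does not vanish at $0$. So it is nonzero for a proportion at least $1-2/q$ of all $u$ if $q\ge3$, and at least $1/4$ if $q=2$. Both numbers are at least $(1-1/q)^3$.
\end{proof}

\begin{definition}\label{def:reduced}
A pair $(M,\nn)$ is \emph{reduced} if $1\in Q(M_\pp)$ for all $\pp$, and if there is no prime $\pp$ and no lattice $\pp M\subset M'\subset M$ with $(M:M')\le\Nm\pp^2$, $Q(M')\subset\pp\nn$, and $1\in Q(M'_\pp)$.
\end{definition}

\begin{lemma}\label{lem:reduced}
Let $(M,\nn)$ be reduced, let $\nu$ generate $\nn_\pp$, and let $\bar Q$ be the form induced by $\nu^{-1}Q$ on $M/\pp M$.
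\begin{enumerate}
\item If $1\in\pp\nn_\pp$, then $\bar Q$ vanishes on no subspace of codimension at most $2$.
\item There are $x,y\in M_\pp$ with $Q(x)=1$ and $B(x,y)=\nu$.
\end{enumerate}
Consequently $\Sg\gg\Pi^{-3}$.
\end{lemma}

\begin{proof}
(1) Let $\bar x$ be the class of a solution of $Q(x)=1$, so that $\bar Q(\bar x)=0$. If $\bar Q$ vanishes on $U$, it also vanishes on the span of $\bar x$ and $U\cap\bar x^\perp$, whose dimension is at least $\dim U$. The preimage of this span in $M$ is excluded by Definition \ref{def:reduced}.

(2) For a pair we have $1\in\nn$. If $\nn_\pp=\Ok_\pp$, take any solution $x$ and $y:=\nu x$. Otherwise (1) applies. The singular zeros of $\bar Q$ form a subspace. If there were no other zeros, it would have codimension at most $2$ by the Chevalley--Warning theorem. So there is a nonsingular zero, and it lifts to a solution with $2B(x,M_\pp)=\nn_\pp$.

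The last claim is Lemma \ref{lem:density} with $b_\pp=\ord_\pp2$.
\end{proof}

\section{The circle method}\label{sec:circle}

In this section we will prove an asymptotic formula for the number of zeros of $f$ (Theorem \ref{thm:circle}). To an integral ideal $\qq$ and $\beta\in\R^l$ we attach
\[
h:=\Nm(1+\beta^2)^{1/2},\qquad H:=h\Nm\qq,\qquad Z:=2^ldH/Y,\qquad \cc:=\qq^{-1}\nn^*,\qquad t:=(2+2\beta^2)^{-1}.
\]
This $Z$ is the parameter of Lemma \ref{lem:key} for $\cc$ and $t$.

\subsection{A partition of unity}
Put $u:=X^{-1/l}$, and let $(\aaa_i,u_i,c_i)$, $1\le i\le4$, be
\[
(\Ok,u,1),\qquad(\nn,1/u,-1),\qquad(\Ok,2u,-2^l),\qquad(\nn,1/(2u),1).
\]
With $\Theta_i^*:=\Theta^*(\aaa_i\qq,u_i(1+\beta^2))$ we define
\[
w=w(\qq,\beta):=\frac1{2^l-1}\sum_ic_i\Theta_i^*,\qquad \Omega=\Omega(\qq,\beta):=(1+H/Y)^{m/2}\sum_i\Theta_i^*.
\]

\begin{lemma}\label{lem:delta}
There is a number $w_\infty\ll(d/Y)^R$ such that $\sum_{\gamma\in F}w(\qq_\gamma,\alpha-\gamma)=1-w_\infty$ for all $\alpha\in\R^l$. Moreover
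\begin{equation}\label{eq:w}
w=1+O(d^{1/2}Z^R),\qquad (1+H/Y)^{m/2}w\ll\min\{1,Z\}\,\Omega,\qquad w\ll d^{1/2}(1+H/Y)^{-R}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $\Z$-lattice $\{(x,x\alpha-a)\mid x\in\aaa_i,\ a\in\aaa_i\nn^*\}$ in $\R^{2l}$, and let $T_i$ be the sum of $e^{-\pi u_i|\cdot|^2}$ over it. For $\aaa_i=\Ok$ and $\aaa_i=\nn$ the covolumes are $X$ and $1/X$, and the standard symplectic form pairs the two lattices integrally. So each is isometric to the dual of the other. Poisson summation gives $T_1=T_2$ and $2^lT_3=T_4$, and hence $\sum_ic_i(T_i-1)=2^l-1$.

Sort the nonzero vectors by $\gamma=a/x$. Those belonging to $\gamma\in F$ are the vectors $(x,x(\alpha-\gamma))$ with $0\ne x\in\aaa_i\qq_\gamma$. Those with $x=0$ give $w_\infty:=(2^l-1)^{-1}\sum_ic_i\Theta^*(\aaa_i\nn^*,u_i)$, which is $\ll(d/Y)^R$ by Lemma \ref{lem:rankone}. This proves the identity.

The parameters $W_i$ of Lemma \ref{lem:rankone} for $\Theta_i^*$ are $Y/H$ times $1,1,2^{-l/2},2^{l/2}$. As $\sum_ic_iW_i=0$, that lemma gives the first estimate. If $Z\le1$, then $w\ll d^{1/2}$ and $H\le Y$, while $\Theta_1^*\ge W_1d^{-1/2}-1\ge d^{1/2}/Z$ by \eqref{eq:poisson}. This gives the other two estimates for $Z\le1$. For $Z>1$ the second is trivial, and the third follows from Lemma \ref{lem:rankone} because $W_i\ll d$.
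\end{proof}

We will write sums of $\Omega$ in terms of the weights
\[
\mu_\beta(\mm):=\sum_i\ \sum_{x\Ok=\aaa_i\mm}\exp\bigl(-\tfrac\pi2u_i\Tr((1+\beta^2)x^2)\bigr)
\]
on nonzero integral ideals $\mm$. In this sum
\begin{equation}\label{eq:amgm}
u_i\Tr((1+\beta^2)x^2)\ge\tfrac l2(h\Nm\mm/Y)^{2/l}.
\end{equation}
Applying this to one half of each exponent in $\Omega$, we get for fixed $s\ge0$
\begin{equation}\label{eq:Omega}
\Omega(\qq,\beta)\ll(Y/h)^s\sum_{\mm\subset\qq}\mu_\beta(\mm)\Nm\mm^{-s}.
\end{equation}
Also, for every integral ideal $\ee$,
\begin{equation}\label{eq:mu}
\sum_{\mm\subset\ee}\mu_\beta(\mm)=\sum_i\Theta^*\bigl(\aaa_i\ee,\tfrac12u_i(1+\beta^2)\bigr),
\end{equation}
and Lemma \ref{lem:rankone} applies to these terms with $W\asymp Y/(h\Nm\ee)$.

\begin{lemma}\label{lem:sums}
We have
\[
\sum_\qq\int_{\R^l}K(\qq)(h\Nm\bb)^{1/4}H^{-3/2-\eps}\db\ll X^\eps,\qquad
\sum_\qq\int_{\R^l}K(\qq)\,\Omega\db\ll X^\eps Y^{3/2}d^{-1/2}.
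\]
\end{lemma}

\begin{proof}
The first expression is $\ll\zeta_F(1+\eps/2)\sum_\bb\Nm\bb^{-1/4}\int h^{-5/4}\db$, so \eqref{eq:Pi} applies.

For the second, note that $\sum_{\qq\mid\mm}K(\qq)\ll\Nm\mm^{1/2+\eps}\sum_{\bb\mid\mm}\Nm\bb^{1/2}$. As $Y\ge d$, Lemma \ref{lem:rankone} bounds \eqref{eq:mu} by $O\bigl((Y/(h\Nm\ee))^{1/2+\eps}(Y/d)^{1/2}\bigr)$. So \eqref{eq:Omega} with $s=\frac12+\eps$ gives
\[
\sum_\qq K(\qq)\Omega\ll(Y/h)^{1/2+\eps}\sum_\bb\Nm\bb^{1/2}\sum_{\mm\subset\bb}\mu_\beta(\mm)\ll(Y/h)^{1+2\eps}(Y/d)^{1/2}\sum_\bb\Nm\bb^{-\eps}.
\]
Now integrate over $\beta$ and rename $\eps$.
\end{proof}

\subsection{The asymptotic formula}
Put
\[
\Er_0:=|w-1|\,h^{-m/2}|S_\qq(0)|,\qquad \Er_1:=|w|\,h^{-m/2}\sum_{\xi\ne0}|S_\qq(\xi)|e^{-\pi\|\xi\|_t^2},\qquad \Er:=\sum_\qq\int_{\R^l}(\Er_0+\Er_1)\db .
\]
Let $\iota:=0$ if $x_0=0$, and $\iota:=\frac12$ otherwise. We apply Lemma \ref{lem:S}(3) and Lemma \ref{lem:key}(1). If $x_0=0$, Lemma \ref{lem:S}(4) allows us to take $M'=M(\qq)$, and otherwise we take $M'=M^\vee$. This gives
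\begin{equation}\label{eq:pointwise}
\Er_0\ll|w-1|\,\Delta^{1/2}K(\qq)H^{-m/2},\qquad \Er_1\ll|w|\,\Delta^{1/2+\iota}K(\qq)H^{-m/2}\Psi(Z).
\end{equation}

\begin{theorem}\label{thm:circle}
Let $r(f)$ be the number of zeros of $f$ in $M$, and put $\mathfrak J:=(\pi^{m/2}/\Gamma(m/2))^l$. Then
\begin{equation}\label{eq:asymp}
(1-w_\infty)\,r(f)=\frac{2^{ml/2}X^{m/2-1}}{d^{(m-1)/2}\Delta^{1/2}}\bigl(\mathfrak J\Sg+O(\Er)\bigr).
\end{equation}
In particular, $f$ has a zero in $M$ if $\Sg/\Er$ is large. Moreover
\begin{equation}\label{eq:error}
\Er\ll X^\eps\Delta^\iota\Bigl(\frac{(d^{m-1}\Delta)^{1/2}}{X^{(m-3)/4}}+\Bigl(\frac{d^2\Delta}{X\Delta_1}\Bigr)^{1/4}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
The number $r(f)$ is the mean value of $\theta(\alpha):=\sum_{y\in M}\psi((\alpha+i)f(y))$ on the torus $\R^l/\nn^*$, whose volume is $Xd^{-1/2}$. Inserting Lemma \ref{lem:delta} and unfolding, we get
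\[
(1-w_\infty)r(f)=\frac{d^{1/2}}X\sum_{\gamma\in F/\nn^*}\int_{\R^l}w(\qq_\gamma,\beta)\,\theta(\gamma+\beta)\db .
\]
Put $z:=\beta+i$ and $I(\beta):=\psi(-z)\prod_j(-2iz_j)^{-m/2}$. Poisson summation in the classes modulo $\qq M$ gives
\[
\sum_{\qq_\gamma=\qq}\theta(\gamma+\beta)=\frac{(2^lX/d)^{m/2}}{\Delta^{1/2}}\,I(\beta)\sum_{\xi\in\qq^{-1}M^*}S_\qq(\xi)\,\psi\Bigl(B(x_0,\xi)-\frac{Q(\xi)}{4z}\Bigr).
\]
The last factor has modulus $e^{-\pi\|\xi\|_t^2}$. We have $I(\beta)\ll h^{-m/2}$, and $\int I(\beta)\db=\mathfrak J$ by Fourier inversion for the gamma integral. Replacing $w$ by $1$ in the terms with $\xi=0$ gives \eqref{eq:asymp}.

It suffices to prove \eqref{eq:error} with $X^{m\eps}$ in place of $X^\eps$. We sum \eqref{eq:pointwise} by means of Lemma \ref{lem:sums}.

\emph{The range $Z>X^{-\eps}$.} Here
\[
|w|(1+\Psi(Z))H^{-m/2}\ll X^{m\eps/2}(d/Y)^{m/2}\Omega,\qquad H^{-m/2}\ll(X^\eps d/Y)^{(m-3)/2-\eps}H^{-3/2-\eps}.
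\]
So this range contributes at most the first term of \eqref{eq:error}.

\emph{The range $Z\le X^{-\eps}$.} Here $w=1+O(X^{-R})$, so $\Er_0$ is negligible. Also $H\le Y/d$ and
\[
\Er_1\ll\Delta^{1/2+\iota}(d/Y)K(\qq)H^{1-m/2}.
\]
For $m\le5$ the contribution is $\ll X^{2\eps}\Delta^{1/2+\iota}(d/Y)^{(m-3)/2}$, which is again within the first term. Let $m\ge6$, and put $H_0:=(Y/d)(\Delta_1/\Delta)^{1/2}$. The terms with $H\le X^{-\eps}H_0$ are negligible by Lemma \ref{lem:key}(2). For the others we use $\Delta^{1/2}d\le Y$ and $H^{1-m/2}\le X^{2\eps}H_0^{-1/2}H^{-3/2-\eps}$. They contribute at most the second term.
\end{proof}

\section{Sublattices of small volume}\label{sec:thin}

The second term of \eqref{eq:error} is too weak when $X/(d^2\Delta)$ and $\Delta_1$ are both small. In this section we will treat that case by applying Theorem \ref{thm:circle} in rank $m-1$. Put $\eta_m:=1/(10m^2)$.

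\begin{proposition}\label{prop:thin}
Let $(M,\nn)$ be a reduced pair of rank $m\ge5$ with $\Delta_1\le X^{\eta_m}$ and $d\le X^{1/2-2/(2m-5)}$. If $X/(d^2\Delta)$ is large, then $1\in Q(M)$.
\end{proposition}

\begin{proof}
Let $M_1\subset M$ have rank $m-1$ and $v(M_1)=\Delta_1$. It is primitive. Let $\mathfrak D_1$ be its index ideal in $M_1^\vee$, and let $T$ be the set of primes with $\pp\mid6$ or $\pp^2\mid\mathfrak D_1$.

\emph{Step 1: local conditions.} Fix $\pp$. In this step only, divide the form by a generator of $\nn_\pp$, so that the equation becomes $Q(x)=c$ with $c\in\Ok_\pp$. If $\pp\notin T$, then $(M_1)_\pp$ has a unimodular component of rank at least $3$, and so it contains a hyperbolic plane. This plane splits $M_\pp$. Hence every coset of $(M_1)_\pp$ in $M_\pp$ contains a solution $x$ with $2B(x,(M_1)_\pp)=\Ok_\pp$.

Let $\pp\in T$. Choose $u\in(M_1)_\pp$ with $s_\pp:=\ord_\pp Q(u)$ minimal, and put $k_\pp:=\ord_\pp48$. We claim that there is a solution $x_\pp\in M_\pp$ with
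\[
b_\pp:=\ord_\pp2B(x_\pp,u)\le s_\pp+k_\pp .
\]
Lemma \ref{lem:reduced} gives a solution $x$ and $y\in M_\pp$ with $B(x,y)=1$. We may assume that $\ord_\pp2B(x,u)>s_\pp+k_\pp$. For $\lambda\in\Ok_\pp$ and $u':=u+\lambda Q(u)y$ we have
\begin{gather*}
Q(u')=Q(u)\bigl(1+2\lambda B(u,y)+\lambda^2Q(u)Q(y)\bigr),\\
2B(u',u)=Q(u)\bigl(2+2\lambda B(u,y)\bigr),\qquad 2B(x,u')=2B(x,u)+2\lambda Q(u).
\end{gather*}
If $\pp\nmid6$, then $\Nm\pp\ge5$, and we can choose a unit $\lambda$ for which both brackets are units. If $\pp\mid6$, take $\lambda=12$. In both cases the reflected vector $x_\pp:=x-2B(x,u')Q(u')^{-1}u'$ is a solution in $M_\pp$ with $b_\pp=s_\pp+k_\pp$. This proves the claim.

Now let $x\equiv x_\pp$ modulo $\pp^{s_\pp+2k_\pp+1}M_\pp$, and write $Q(x+\lambda u)-c=g_0+g_1\lambda+g_2\lambda^2$. Then $\ord_\pp g_1=b_\pp$, and both $g_0/g_1$ and $g_0g_2/g_1^2$ lie in $\pp$. Substituting $\lambda=-\lambda'g_0/g_1$ and applying Hensel's lemma, we find a root in $\Ok_\pp$ at which the derivative has order $b_\pp$.

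\emph{Step 2: choice of the coset.} Put $\hh:=\prod_{\pp\in T}\pp^{s_\pp+2k_\pp+1}$. We have $\ord_\pp\mathfrak D_1\ge4s_\pp$. For $\pp\in T$ with $\pp\nmid6$ this gives $\ord_\pp\mathfrak D_1\ge2(s_\pp+1)$. Hence $\Nm\hh\ll\Delta_1^{1/2}$.

Write $M/M_1=\aaa e$ with $e\in M_1^\perp$. Then $2^lX\,\Nm\aaa^2\,\Nm(Q(e))=\Delta/\Delta_1$. The numbers $r_j:=(2\tau_jQ(e))^{-1/2}$ therefore satisfy
\[
\frac{r_1\cdots r_l}{d\,\Nm(\hh\aaa)}=\frac{(X\Delta_1/\Delta)^{1/2}}{d\,\Nm\hh}\gg\Bigl(\frac X{d^2\Delta}\Bigr)^{1/2}.
\]
The congruences of Step 1 define a class modulo $\hh M$. By Lemma \ref{lem:cover}, it contains a vector $x=x_1+ae$ with $x_1\in FM_1$ and $|\tau_ja|\le r_j$ for all $j$. All conjugates of $A_1:=1-a^2Q(e)$ lie in $[\frac12,1]$.

\emph{Step 3: conclusion.} Divide the form by $A_1$. Then $(M_1,A_1^{-1}\nn,x_1)$ is a triple, whose zeros $y$ give solutions $x+y$ of the original equation. Its parameters are $X\Nm(A_1)\asymp X$ and $\Delta_1$, so it satisfies \eqref{eq:standing}. By Step 1 and Lemma \ref{lem:density}, its singular series is $\gg X^{-\eps}\Delta_1^{-m}$. By \eqref{eq:error} and the hypothesis on $d$, its error term is
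\[
\ll X^\eps\Delta_1\bigl(d^{(m-2)/2}X^{-(m-4)/4}+(d^2/X)^{1/4}\bigr)\ll\Delta_1X^{\eps-1/(4m-10)}.
\]
As $(m+1)\eta_m<1/(4m-10)$, Theorem \ref{thm:circle} yields a zero.
\end{proof}

\section{Lattices of rank five}\label{sec:five}

For $m=5$, the first term of \eqref{eq:error} is $X^\eps(d^4\Delta/X)^{1/2}$. In this section we will remove the factor $X^\eps$ when Proposition \ref{prop:thin} does not apply.

\begin{proposition}\label{prop:five}
For $0<\delta\le1$ there is an effective $\delta_1\in(0,\frac1{10}]$ with the following property. Let $(M,\nn)$ be a reduced pair of rank $5$ with $d\le X^{\delta_1}$, $\Delta\ge X^{1/2}$, and $\Delta_1\ge X^{\eta_5}$. If $X/(d^{4+\delta}\Delta)$ is large, then $1\in Q(M)$.
\end{proposition}

We start with the sums $S_\pp$ for such a pair. They are functions on the five-dimensional space $\pp^{-1}M^*/M^*$ over $\Ok/\pp$. Call an odd prime \emph{special} if $1\in\pp\nn_\pp$ and the form $\bar Q$ of Lemma \ref{lem:reduced} has even rank. Special primes are bad.

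\begin{lemma}\label{lem:average}
Let $\pp$ be odd and $q:=\Nm\pp$.
\begin{enumerate}
\item If $\pp$ is not special, then $|S_\pp|\le2q^{-2}(M^\vee:M(\pp))^{1/2}$.
\item If $\pp$ is special, the mean of $|S_\pp|$ on any affine plane is at most $3q^{-2}$.
\item If $\pp$ is good, the mean of $|S_\pp|$ on any translate of a nondegenerate plane is at most $\frac34q^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\bar Q$, so that $(M^\vee:M(\pp))=q^{5-r}$. Let $c$ be the residue of $\nu^{-1}$. The sum $S_\pp(\xi)$ vanishes unless the linear form defined by $\xi$ is the polar form of some $\xi'\in M/\pp M$. In that case
\[
|S_\pp(\xi)|=q^{-r/2}\Bigl|\sum_{a\ne0}\chi(a)^r\psi_0\bigl(ca+\bar Q(\xi')/a\bigr)\Bigr|.
\]
If $c\ne0$ or $r$ is odd, the inner sum has modulus at most $2q^{1/2}$. This proves (1).

(2) By Lemma \ref{lem:reduced}(1), $r=4$, and the nondegenerate quotient of $\bar Q$ has no totally isotropic plane. So $S_\pp$ is supported on a hyperplane, on which $\xi\mapsto\bar Q(\xi')$ is a quadratic form that vanishes on no plane. An affine plane thus contains at most $2q$ of its zeros. We have $|S_\pp|\le q^{-1}$ at these zeros and $|S_\pp|\le q^{-2}$ elsewhere.

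(3) By \eqref{eq:salie}, $|S_\pp(\xi)|=q^{-5/2}|T(Q(\xi'))|$, where $T(n):=\sum_{a\ne0}\chi(a)\psi_0(a+n/a)$. The substitution $a\mapsto n/a$ shows that $T(n)=0$ for nonsquares $n$. As $\sum_n|T(n)|^2=q(q-1)$, we get $\sum_n|T(n)|\le q^{3/2}/\sqrt2$. On our plane, $Q(\xi')$ takes one value at most $2q-1$ times and every other value at most $q+1$ times. So the mean is at most $q^{-2}\bigl((1+1/q)/\sqrt2+2/q\bigr)$. This is less than $\frac34q^{-2}$ because $q>100$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:five}}]
Put $\eta:=10^{-5}$, so that $\Delta_1\ge X^{400\eta}$. We take $\delta_1\le\eta/100$, and we will impose one more condition on it in Step 4. Put
\[
\lambda:=d\log X,\qquad J:=\lceil1000\log\lambda\rceil,\qquad z:=X^{\eta/J}.
\]

\emph{Step 1: a dense plane.} Every lattice $L$ of rank $r$ has a primitive sublattice $L_1$ of rank one with $v(L_1)\ll d\,v(L)^{1/r}$. This form of Minkowski's theorem follows from \eqref{eq:poisson} and Lemma \ref{lem:theta}(2), after scaling $t$ so that the minimum of $\Nm(tQ(x))$ is $1$. Apply it first to $M^\vee$, obtaining $P_1$, and then to $M^\vee/P_1$. By \eqref{eq:perp}, $v(M^\vee/P_1)\le1/\Delta_1$. We get primitive sublattices $P_1\subset P\subset M^\vee$ of ranks $1$ and $2$ with
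\begin{equation}\label{eq:plane}
v(P_1)\ll d\Delta^{-1/5}\le X^{-20\eta},\qquad v(P/P_1)\ll d\Delta_1^{-1/4}\le X^{-20\eta}.
\end{equation}
Let $\Bad$ consist of the primes listed in \S\ref{ss:triples} and of those at which $P$ is not unimodular. At the additional primes, $M$ is unimodular and $M\cap P^\perp$ is not. So the product of their norms is at most $v(M\cap P^\perp)\ll X$, and this choice of $\Bad$ is permitted. Let $\mathcal P$ be the set of good primes of norm at most $z$.

\emph{Step 2: terms with a power saving.} We have $\Delta^{1/2}\le Y$ and $\Psi(Z)\ll d^{5/2}(H/Y)(1+H/Y)^4$. By \eqref{eq:w}, also $w-1\ll d^{1/2}\min\{1,Z\}$. So \eqref{eq:w} and \eqref{eq:pointwise} give
\begin{equation}\label{eq:crude}
\Er_0+\Er_1\ll d^3X^\eps K(\qq)H^{-3/2-\eps}.
\end{equation}
By Lemma \ref{lem:sums}, the terms with $h\Nm\bb>X^\eta$ contribute $O(X^{-\eta/5})$ to $\Er$.

For the other terms we have $(M^\vee:M(\qq))\le\Nm\bb^5\le X^{5\eta}$. By Lemma \ref{lem:S}(3), the bound \eqref{eq:crude} for $\Er_0$ then improves by the factor $X^{5\eta/2}\Delta^{-1/2}\le X^{-\eta}$. If $Z\le X^{-\eta}$, Lemma \ref{lem:key}(3) improves the bound for $\Er_1$ by the factor $X^{5\eta/2}\Delta_1^{-1/2}+Z\ll X^{-\eta}$. Hence $\Er=\Er'+O(X^{-\eta/5})$, where $\Er'$ is the contribution of $\Er_1$ from the range
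\begin{equation}\label{eq:critical}
h\Nm\bb\le X^\eta,\qquad Z>X^{-\eta}.
\end{equation}

\emph{Step 3: the sum over $\xi$.} Fix $\qq=\bb\qq'$ and $\beta$ with \eqref{eq:critical}. Let $\qq_1$ be the product of the special primes $\pp\,\|\,\qq$ and, provided that $\omega(\qq')\le J$, of the primes $\pp\,\|\,\qq$ in $\mathcal P$. Then $\Nm\qq_1\le X^{2\eta}$. Put
\[
\qq_2:=\qq\qq_1^{-1},\qquad E:=(M(\qq_2):M)\ge\Delta X^{-5\eta},\qquad \Lambda:=\cc M(\qq_2),\qquad \Lambda_P:=\Lambda\cap FP .
\]
The sum $S_\qq$ is supported in $\Lambda$. For $\pp\mid\qq_1$ we have $\Lambda_\pp=\pp^{-1}M_\pp^*$, so the factor $S_\pp$ is a function on $\Lambda/\pp\Lambda$.

As $\Lambda_P\supset\bb\cc P$, every nonzero $y\in(\qq_1\Lambda_P)^*$ satisfies
\[
\Nm(Q(y)/t)\ge\frac{Z^2}{d^2\,\Nm(\qq_1\bb)^2\max\{v(P_1),v(P/P_1)\}}\gg X^{10\eta}.
\]
Here we used \eqref{eq:plane} and the fact that $P^\#$ is an extension of $P_1^\#$ by $(P/P_1)^\#$. So $\Theta^*((\qq_1\Lambda_P)^*,1/t)\le\frac12$ by Lemma \ref{lem:theta}(2). By \eqref{eq:poisson}, the classes modulo $\qq_1\Lambda_P$ within one coset of $\Lambda_P$ therefore have Gaussian masses that differ by a factor at most $3$. At the cost of this factor, we may replace each $|S_\pp|$ with $\pp\mid\qq_1$ by its mean over a translate of the plane $\Lambda_P/\pp\Lambda_P$. This plane is nondegenerate if $\pp$ is good.

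Define multiplicative functions by $g_0(\pp):=3$, $g_0(\pp^k):=\Nm\pp^{k/2}$ for $k\ge2$, $g_1(\pp):=\frac34$ for $\pp\in\mathcal P$, and $g_1(\pp^k):=2$ in all other cases. Put $g(\qq):=g_0(\bb)\bigl(g_1(\qq')+2^{-J}4^{\omega(\qq')}\bigr)$. Lemmas \ref{lem:S} and \ref{lem:average} give
\[
\sum_\xi|S_\qq(\xi)|e^{-\pi\|\xi\|_t^2}\ll g(\qq)\,\Nm\qq^{-2}(\Delta/E)^{1/2}\,\Theta(\Lambda,t),
\]
where the dyadic primes $\pp\,\|\,\qq$ cost a factor at most $2^{l/2}$. By Lemma \ref{lem:key} and \eqref{eq:critical}, $\Theta(\Lambda,t)$ is $\ll E^{1/2}Z^2$ for $Z\le1$, and $\ll E^{1/2}\Psi(Z)$ for $Z>1$. With the second estimate of \eqref{eq:w}, we obtain
\begin{equation}\label{eq:E1}
\Er_1\ll\Delta^{1/2}(d/Y)^{5/2}g(\qq)\,\Nm\qq^{1/2}\,\Omega .
\end{equation}

\emph{Step 4: the sum over $\qq$.} Let $s(\mm)$, $s'(\mm)$, and $s''(\mm)$ count the divisors of $\mm$ in the respective sets
\[
\mathcal P,\qquad\{\pp^2\mid\pp\in\mathcal P\}\cup\{\pp\text{ good}\mid\Nm\pp>z\},\qquad\{\pp\text{ good}\}.
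\]
Use \eqref{eq:Omega} with exponent $\frac12$, and sum over $\qq'\mid\mm$ prime by prime. As $\Nm\pp^{-1/2}<0.1$ for good $\pp$, this gives
\begin{equation}\label{eq:qsum}
\sum_{\qq\colon\Nm\bb\le X^\eta}g(\qq)\Nm\qq^{1/2}\Omega\ll(Y/h)^{1/2}\sum_{\Nm\bb\le X^\eta}g_0(\bb)\sum_{\mm\subset\bb}\mu_\beta(\mm)\varphi(\mm),\qquad\varphi:=0.85^s4^{s'}+2^{-J}5^{s''}.
\end{equation}
Let $h,\Nm\bb\le X^\eta$. By \eqref{eq:mu} and Lemma \ref{lem:rankone}, there is $U\asymp Y/(hd^{1/2})$, depending only on $\beta$, such that
\begin{equation}\label{eq:level}
\sum_{\mm\subset\bb\ee}\mu_\beta(\mm)=\frac U{\Nm(\bb\ee)}\bigl(1+O(X^{-1/5})\bigr)\qquad\text{for }\Nm\ee\le X^{1/4}.
\end{equation}
Write $\Ex\phi:=U^{-1}\Nm\bb\sum_{\mm\subset\bb}\mu_\beta(\mm)\phi(\mm)$.

We bound moments by a device of van der Corput and Landreau \cite{La}. Let $\mathcal R$ be one of the three sets above, let $k(\mm)$ be its counting function, and fix $c\ge1$. If $\Nm\mm\le X$, the product of the $\lfloor k/4\rfloor$ smallest divisors of $\mm$ in $\mathcal R$ has norm at most $X^{1/4}$. So $c^{k}\le c^3\sum_\ee c^{4\omega(\ee)}$, where $\ee\mid\mm$ runs over the products of distinct members of $\mathcal R$ with $\Nm\ee\le X^{1/4}$. The ideals with $\Nm\mm>X$ contribute $O(X^{-R})$ to $\Ex c^k$, by \eqref{eq:amgm}. Hence \eqref{eq:level} gives
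\[
\Ex c^k\ll\exp\Bigl(c^4\sum_{\mathfrak r\in\mathcal R,\ \Nm\mathfrak r\le X}\Nm\mathfrak r^{-1}\Bigr).
\]
The number $\log z=\eta(\log X)/J$ exceeds any given constant if $\delta_1$ is small enough and $X$ is large. So Lemma \ref{lem:mertens} yields
\begin{equation}\label{eq:moments}
\Ex2^s\ll\lambda^{16},\qquad 2^{-J}\Ex5^{s''}\ll2^{-J}\lambda^{625}\le\lambda^{-1},\qquad \Ex16^{s'}\ll(d^{1/\log z}J)^{16^4}\ll\lambda^{\delta/20}.
\end{equation}

The saving comes from $(3/4)^s=\sum_\ee(-1/4)^{\omega(\ee)}$, where $\ee\mid\mm$ runs over the products of distinct primes in $\mathcal P$. We truncate this sum as in Brun's pure sieve. The terms with $\omega(\ee)>J$ total at most $4^{-J}2^s$ in modulus, and the others have $\Nm\ee\le X^\eta$. By \eqref{eq:level}, \eqref{eq:Pi}, and Lemma \ref{lem:mertens},
\[
\Ex(3/4)^s\ll\prod_{\pp\in\mathcal P}\Bigl(1-\frac1{4\Nm\pp}\Bigr)+(4^{-J}+X^{-1/5})\lambda^{16}\ll\Bigl(\frac{\Pi\,dJ}{\log X}\Bigr)^{1/4}+\lambda^{-1}\ll d(\log X)^{-1/5}.
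\]
As also $\Ex(3/4)^s\ll1$, we get $\Ex(3/4)^s\ll d^{\delta/2}(\log X)^{-\delta/10}$. Since $0.85^2<3/4$, the Cauchy--Schwarz inequality and \eqref{eq:moments} give
\[
\Ex\varphi\ll d^{\delta/4}(\log X)^{-\delta/20}\lambda^{\delta/40}\le d^{\delta/2}\lambda^{-\delta/40}.
\]

\emph{Step 5: conclusion.} We have $\sum_\bb g_0(\bb)/\Nm\bb\le\Pi^7$ and $\int(Y/h)^{1/2}U\db\ll Y^{3/2}d^{-1/2}$. By \eqref{eq:E1}, \eqref{eq:qsum}, and \eqref{eq:Pi},
\[
\Er'\ll(d^{4+\delta}\Delta/X)^{1/2}\,\Pi^7\lambda^{-\delta/40}\ll(d^{4+\delta}\Delta/X)^{1/2}\,\Pi^{-3}.
\]
As $\Sg\gg\Pi^{-3}$, it follows that $\Er/\Sg\ll(d^{4+\delta}\Delta/X)^{1/2}+X^{-\eta/6}$. So Theorem \ref{thm:circle} gives $1\in Q(M)$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
We may assume that $\delta\le1$. For $m\ge6$, the bound \eqref{eq:main1} follows from \eqref{eq:main2} with a smaller $\delta$, because $D\ge2^{-ml}$. By \S\ref{ss:triples} it therefore suffices to prove the following for sufficiently large $C$. If a pair $(M,\nn)$ represents $1$ at every prime and
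\begin{equation}\label{eq:hyp}
X\ge\begin{cases}C^ld^{4+\delta}\Delta&\text{if }m=5,\\ C^l\max\{d^2\Delta,(d^{m-1}\Delta)^{2/(m-3)+\delta}\}&\text{if }m\ge6,\end{cases}
\end{equation}
then $1\in Q(M)$.

If the pair is not reduced, replace it by $(M',\pp\nn)$ with $M'$ as in Definition \ref{def:reduced}. This divides $X$ by $\Nm\pp$ and $\Delta$ by at least $\Nm\pp^{m-4}$. It preserves \eqref{eq:hyp}, because $m-4\ge1$ and $2(m-4)\ge m-3$. As $\Delta$ is a positive integer, we reach a reduced pair after finitely many steps. This pair satisfies \eqref{eq:standing}, and $\Sg\gg X^{-\eps}$ by Lemma \ref{lem:reduced}.

\emph{The case $m\ge6$.} By \eqref{eq:hyp}, the first term in the bracket of \eqref{eq:error} is at most a fixed negative power of $X$. If $X\Delta_1/(d^2\Delta)\ge X^{\eta_m}$, so is the second, and Theorem \ref{thm:circle} applies. Otherwise $\Delta_1\le X^{\eta_m}$ and $d^2\Delta\ge X^{1-\eta_m}$. Then
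\[
d^{m-3}X^{1-\eta_m}\le d^{m-1}\Delta\le X^{(m-3)/2}.
\]
As $\eta_m\le1/(2m-5)$, this gives $d\le X^{1/2-2/(2m-5)}$, and Proposition \ref{prop:thin} applies.

\emph{The case $m=5$.} Let $\delta_1$ be as in Proposition \ref{prop:five}. If $d^4\Delta\le X^{1-\delta\delta_1}$, both terms in the bracket of \eqref{eq:error} are at most $X^{-\delta\delta_1/4}$, and Theorem \ref{thm:circle} applies. Otherwise \eqref{eq:hyp} gives $d\le X^{\delta_1}\le X^{1/10}$, and so $\Delta\ge X^{1-5\delta_1}\ge X^{1/2}$. Now Proposition \ref{prop:thin} applies if $\Delta_1\le X^{\eta_5}$, and Proposition \ref{prop:five} applies if $\Delta_1\ge X^{\eta_5}$.
\end{proof}

\section{Exceptions of large norm}\label{sec:lower}

In this section we will prove Theorem \ref{thm:lower}. We adapt an example of Watson \cite[\S7.7]{W2}. The factor $d^2$ arises because the last variable runs through the codifferent.

\begin{proof}[Proof of Theorem \textup{\ref{thm:lower}}]
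Define $\rho>0$ by $(21\cdot4^{m-1}\rho)^l=d^2W$. If $C$ is large enough, then $\rho^l\ge(64C_0l^2)^ld^3$. Choose $s_0\in\dd^{-1}$ with $\Tr s_0=1$. By Lemma \ref{lem:cover} there is $b\in\dd^2$ that generates $\dd^2/2\dd^2$ and has all conjugates in $[\rho,3\rho]$. By the same lemma there is $A\in bs_0^2+16\Ok$ with all conjugates in $[\rho/(4l^2),3\rho/(4l^2)]$. Put
\[
M:=\langle4,\dots,4,28\rangle\perp\dd^{-1}e,\qquad Q(e):=b,
\]
with $m-2$ entries equal to $4$. This lattice is integral, and
\[
\Nm(\vv M)=(7\cdot4^{m-1})^l\Nm(b)/d^2\le W,\qquad \Nm(A)\ge(21\cdot4^ml^2)^{-l}d^2W .
\]

At an odd prime, $\langle4,4,4\rangle$ represents all local integers. At a dyadic prime, $\langle4,28\rangle\cong\langle4,-4\rangle$ represents $16a=4(a+1)^2-4(a-1)^2$ for every $a\in\Ok_\pp$. So $A$ is represented locally.

Suppose that $M$ represents $A$. Then there is $s\in\dd^{-1}$ such that $A-bs^2$ lies in $4\Ok$ and has nonnegative conjugates. Thus $|\tau_js|<1/l$ for all $j$, and the integer $\Tr s$ is $0$. On the other hand, $(s-s_0)(s+s_0)\in4\dd^{-2}$. At each dyadic prime one of the two factors lies in $2\dd^{-1}$, and then both do, as they differ by $2s_0$. So $s-s_0\in2\dd^{-1}$ and $\Tr s$ is odd, a contradiction.
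\end{proof}

\begin{remark}\label{rem:barrier}
Let $F$ be real quadratic, let $M$ be the sum of $m\ge5$ squares, and let $A$ be an odd positive rational integer. Put $X:=\Nm(A)=A^2$. The representations over $\Z$ alone number $\gg X^{(m-2)/4}$, while the main term of \eqref{eq:asymp} is $\ll X^{m/2-1}d^{-(m-1)/2}$. So the number of representations is not asymptotic to the main term when $X=o(d^{2+2/(m-2)})$. An excess of order $1/m$ over the exponent $2$, as in \eqref{eq:main1}, is therefore unavoidable in the range of validity of this asymptotic formula.
\end{remark}

\begin{thebibliography}{KMVY}
\bibitem[Ba]{Ba} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.
\bibitem[Bo]{Bo} J.-B. Bost, \emph{Theta invariants of Euclidean lattices and infinite-dimensional Hermitian vector bundles over arithmetic curves}, Progr. Math. 334, Birkh\"auser, 2020.
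\bibitem[BD]{BD} T. D. Browning, R. Dietmann, \emph{On the representation of integers by quadratic forms}, Proc. London Math. Soc. \textbf{96} (2008), 389--416.
\bibitem[BV]{BV} T. D. Browning, P. Vishe, \emph{Cubic hypersurfaces and a version of the circle method for number fields}, Duke Math. J. \textbf{163} (2014), 1825--1883.
\bibitem[DFI]{DFI} W. Duke, J. Friedlander, H. Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. \textbf{112} (1993), 1--8.
\bibitem[ELMW]{ELMW} M. Einsiedler, E. Lindenstrauss, A. Mohammadi, A. Wieser, \emph{Effective equidistribution of semisimple adelic periods and representations of quadratic forms}, arXiv:2503.21068.
\bibitem[Fr]{Fr} E. Friedman, \emph{Analytic formulas for the regulator of a number field}, Invent. Math. \textbf{98} (1989), 599--622.
\bibitem[Ge]{Ge} J. R. Getz, \emph{Secondary terms in asymptotics for the number of zeros of quadratic forms over number fields}, arXiv:1704.07701.
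\bibitem[Gr]{Gr} R. P. Groenewegen, \emph{An arithmetic analogue of Clifford's theorem}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 143--156.
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. \textbf{481} (1996), 149--206.
\bibitem[Ho]{Ho} C. Hooley, \emph{On the distribution of the roots of polynomial congruences}, Mathematika \textbf{11} (1964), 39--49.
\bibitem[HI]{HI} J. S. Hsia, M. I. Icaza, \emph{Effective version of Tartakowsky's theorem}, Acta Arith. \textbf{89} (1999), 235--253.
\bibitem[HKK]{HKK} J. S. Hsia, Y. Kitaoka, M. Kneser, \emph{Representations of positive definite quadratic forms}, J. Reine Angew. Math. \textbf{301} (1978), 132--141.
\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[KMVY]{KMVY} V. Kala, S. H. Man, R. Visser, P. Yatsyna, \emph{Explicit Tartakowsky theorem and universality criterion sets over totally real number fields}, arXiv:2611.21117.
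\bibitem[La]{La} B. Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. \textbf{21} (1989), 366--368.
\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem[RS]{RS} O. Regev, N. Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. \textbf{31} (2017), 749--757.
\bibitem[T]{T} W. Tartakowsky, \emph{Die Gesamtheit der Zahlen, die durch eine positive quadratische Form $F(x_1,\dots,x_s)$ $(s\ge4)$ darstellbar sind}, Izv. Akad. Nauk SSSR (1929), 111--122, 165--196.
\bibitem[Wa]{Wa} F. Waibel, \emph{Uniform bounds for norms of theta series and arithmetic applications}, arXiv:2012.04311.
\bibitem[W1]{W1} G. L. Watson, \emph{Quadratic Diophantine equations}, Philos. Trans. Roy. Soc. London Ser. A \textbf{253} (1960), 227--254.
\bibitem[W2]{W2} G. L. Watson, \emph{Integral quadratic forms}, Cambridge Univ. Press, 1960.
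\bibitem[We]{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. USA \textbf{34} (1948), 204--207.
\end{thebibliography}

\end{document}
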